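\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}
\def\FF{{\mathbb F}}\def\ZZ{{\mathbb Z}}\def\PP{{\mathbb P}}
\def\Ucal{{\mathcal U}}\def\Vcal{{\mathcal V}}
\def\ssm{\smallsetminus}\def\eps{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Aut}{Aut}

\title[Smallest nonabelian covers]{The smallest nonabelian covers of the space of smooth hypersurfaces}
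\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The space of smooth hypersurfaces of degree $d\ge 3$ in $\PP^{n+1}$ has a Galois cover defined by the monodromy on mod $2$ homology. For cubic surfaces its group is that of the 27 lines. We prove that, for all but finitely many pairs $(n,d)$, this is the unique smallest nonabelian unramified Galois cover. We also show that, for fixed $n$, the least degree of a noncyclic unramified cover grows exponentially with the middle Betti number.
\end{abstract}
\maketitle

\section*{Introduction}
The smooth complex hypersurfaces of degree $d\ge 3$ and dimension $n\ge1$ are parametrized by the complement $\Ucal$ of an irreducible hypersurface, the discriminant, in a projective space. A finite unramified cover of $\Ucal$ attaches to every smooth hypersurface a finite set whose members never coalesce. The abelian covers are cyclic and come from extracting a root of the discriminant. The best known nonabelian ones are given by the 27 lines on a cubic surface and the 28 bitangents of a quartic curve. This paper is about how small a nonabelian cover can be.

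Both classical examples are instances of one construction. Let $\Lambda$ be the primitive middle homology lattice of a smooth hypersurface, let $\Vcal$ be the quotient of $\Lambda/2\Lambda$ by the radical of its intersection form, and put $b:=\dim\Vcal$. The fundamental group $\Pi$ of $\Ucal$ acts on $\Vcal$. We call its image $\Gamma\subset\Sp(\Vcal)$ the \emph{mod $2$ monodromy group}; it can be read off from Beauville's determination of the integral monodromy \cite{beauville}. It is the Weyl group of type $E_6$ for cubic surfaces and $\Sp_6(\FF_2)$ for quartic curves.

The group $\Pi$ is much larger than its monodromy on $\Lambda$ suggests. Carlson and Toledo \cite{ct} showed this by means of the cyclic covers of $\PP^{n+1}$ branched along the hypersurface, whose monodromy supplies many more finite quotients. Our main result says that no other finite quotient, geometric or not, competes with $\Gamma$.

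\begin{thmA}
There is an absolute constant $v_0$ with the following property. If $(d-1)^{n+1}\ge v_0$, then every nonabelian finite quotient of $\Pi$ has order at least $|\Gamma|$. A nonabelian quotient of order $|\Gamma|$ has the same kernel as $\Pi\to\Gamma$.
\end{thmA}

For covers that need not be Galois we have the following.

\begin{thmB}
For all $n\ge1$ and $d\ge3$, the degree $\ell$ of a connected finite unramified cover of $\Ucal$ that is not cyclic satisfies
\[
\log_2\ell\ \ge\ \frac{(d-1)^{n+1}}{10^7(n+1)}.
\]
\end{thmB}

The classes of the vanishing cycles in $\Vcal$ define a noncyclic cover of degree less than $2^b$, and $b\le(d-1)^{n+1}$. So for fixed $n$, Theorem B determines the logarithm of the least degree up to a constant factor.

Questions of this kind have been studied for several related groups. Zimmermann conjectured that the smallest nontrivial quotient of the mapping class group of genus $g\ge3$ is $\Sp_{2g}(\FF_2)$. This was proved by Kielak and Pierro \cite{kp}, after Berrick, Gebhardt and Paris \cite{bgp} had found the least index of a proper subgroup. Kolay \cite{kolay} gave an elementary proof and settled Margalit's analogous conjecture for braid groups, which is essentially the case $n=0$ of our problem. The Artin groups of spherical type were recently treated by Gavazzi, Haladjian and Paris \cite{ghp}, and independently, along with affine types, by Hughes, Ng, Ragosta, Scherich and Verberne \cite{hnrsv}. For the types $E_6$ and $E_7$ they find the two classical groups above. We know of no earlier result of this kind for hypersurfaces of positive dimension and arbitrary degree, even for plane curves. Theorem A is also in the spirit of Farb's principle \cite{farb} that the classical constructions of algebraic geometry should be unique.

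We should say what remains open. Our constant $v_0$ is effective but very large, and we make no claim about the finitely many pairs $(n,d)$ that Theorem A leaves out. Nor do we determine the exact least degree in Theorem B.

\medskip
Let us describe the individual sections. Section \ref{sect:graph} recalls L\"onne's generators of $\Pi$ \cite{lonne}. They are indexed by the vertices of a graph, and what we exploit is that this graph has room for very many commuting braid groups.

Section \ref{sect:perm} proves Theorem B. In a permutation action of small degree, commuting generators turn out to move almost disjoint sets. On the other hand, two permutations that satisfy the braid relation share at least half of their support, an observation familiar from Lin's work \cite{lin}. A subgraph of type $D_4$ makes these two facts incompatible.

Section \ref{sect:refl} characterizes a one-parameter family of reflection modules and shows that none has dimension less than $b-1$. Section \ref{sect:small} shows that a small projective representation of the commutator subgroup of a finite quotient, in any characteristic, comes from this family. Letting a commuting subgroup act on a small subspace attached to a generator is an idea used by Formanek \cite{formanek} for braid groups, and by Franks--Handel \cite{fh} and Korkmaz \cite{korkmaz} for mapping class groups.

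Section \ref{sect:main} deduces Theorem A. As in \cite{kp}, this last step uses the classification of the finite simple groups.

\begin{conventions}
We put $a:=d-1$, $m:=n+1$ and $v:=a^m$. Theorem B is trivial for $v\le10^7$, and so \emph{we assume throughout that $v>10^7$}. Then $a\ge8$ or $m\ge9$. Note also that $a\le\sqrt v$ and $m\le\log_2v$.

Two group elements $p,q$ are said to \emph{braid} if $pqp=qpq$. We write $\sim$ for simultaneous conjugacy of ordered pairs. Modules are finite dimensional over an algebraically closed field $k$ of arbitrary characteristic. Implied constants are absolute.
\end{conventions}

\section{A graph of meridians}\label{sect:graph}

\subsection{L\"onne's generators}
Let $I:=\{1,\dots,a\}^m$. We write $x<y$ if $y-x$ is a nonzero vector with entries in $\{0,1\}$, and we then join $x$ and $y$ by an edge. A \emph{unit edge} is one whose endpoints differ in only one coordinate. The vertices of a triangle can be ordered as $x<y<z$. The cliques of this graph are the simplices of the standard triangulation of the solid cube $[1,a]^m$.

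Two distinct vertices that are not adjacent are called \emph{orthogonal}. Two subsets are orthogonal if every vertex of one is orthogonal to every vertex of the other. Put $x_0:=0$ and $h_{\nu\mu}(x):=x_\nu-x_\mu$ for distinct $\nu,\mu\in\{0,\dots,m\}$. Then
\begin{equation}\label{eqn:sep}
x,y\text{ are orthogonal}\iff h_{\nu\mu}(x)-h_{\nu\mu}(y)\ge2\text{ for some }\nu,\mu .
\end{equation}
We often identify a vertex in $\{1,2\}^m$ with the subset of $[m]:=\{1,\dots,m\}$ on which it takes the value $2$. For such vertices, $<$ is strict inclusion.

Let $G$ be the group with generators $t_x$ ($x\in I$) and the following relations:
\begin{enumerate}
\item[(i)] $t_x$ and $t_y$ commute if $x$ and $y$ are orthogonal,
\item[(ii)] $t_x$ and $t_y$ braid if $x$ and $y$ are adjacent,
\item[(iii)] $t_xt_yt_zt_x=t_yt_zt_xt_y$ for every triangle $x<y<z$.
\end{enumerate}

\begin{theorem}[L\"onne \cite{lonne}]\label{thm:lonne}
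There is a surjective homomorphism $G\to\Pi$ which takes every $t_x$ to a meridian of the discriminant.
\end{theorem}

L\"onne also determines the kernel, but we shall not need it. The orientation convention in (iii) is immaterial, as it is reversed by the central symmetry of $I$.

For an edge $y<z$ we put $t_{yz}:=t_yt_zt_y^{-1}=t_z^{-1}t_yt_z$. In the presence of (ii), relation (iii) is equivalent to either of the statements
\begin{equation}\label{eqn:triangle}
t_x\text{ commutes with }t_{yz},\qquad t_z\text{ commutes with }t_{xy}.
\end{equation}

Let $\deg:G\to\ZZ$ take every $t_x$ to $1$. We regard a subset $J\subset I$ as a full subgraph. We denote by $G_J$ the subgroup generated by the $t_x$ with $x\in J$, and by $G'_J$ its degree zero part. Since the $t_x$ are all conjugate, $G':=G'_I$ is the commutator subgroup of $G$.

\subsection{Conjugacy of pairs}
We shall use two elementary moves.
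\begin{enumerate}
\item[(M1)] If $p$ and $q$ braid and both commute with $r$, then $pq$ conjugates $(p,r)$ to $(q,r)$.
\item[(M2)] If $q$ braids with the commuting elements $p$ and $r$, then $pqr$ conjugates $(p,q)$ to $(q,r)$.
\end{enumerate}

\begin{lemma}\label{lemma:edges}
If $J$ is connected, then the pairs $(t_x,t_u)$ with $x,u$ adjacent in $J$ are all conjugate under $G_J$. In particular, $G'_J$ is the normal closure in $G_J$ of any one such $t_xt_u^{-1}$.
\end{lemma}
\begin{proof}
Conjugation by $t_xt_ut_x$ reverses the pair. So it suffices to compare two edges with a common vertex. If their other endpoints are orthogonal, we apply (M2). In a triangle $x<y<z$, (M2) and \eqref{eqn:triangle} give
\[
(t_x,t_y)\sim(t_y,t_{yz})\sim(t_y,t_z),\qquad (t_y,t_x)\sim(t_{xy},t_x)\sim(t_x,t_z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:pairs}
The pairs $(t_x,t_y)$ with $x,y$ orthogonal and the pairs $(t_x,t_{yz})$ with $x<y<z$ a triangle all lie in a single conjugacy class of pairs.
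\end{lemma}
\begin{proof}
Say that $h=h_{\nu\mu}$ \emph{separates} $(x,y)$ if $h(x)-h(y)\ge2$. By (M1) we can then move $x$ along unit edges to any vertex where $h$ is maximal, and $y$ to any vertex where $h$ is minimal. So the pairs separated by a given $h$ are conjugate.

When $a=2$, the functions involving the index $0$ separate nothing and we discard that index. At least three indices remain. For distinct $\nu,\mu,\mu'$ there is a pair separated by both $h_{\nu\mu}$ and $h_{\nu\mu'}$: take $x_\rho=1$, $y_\rho=a$ for $\rho\in[m]\ssm\{\nu\}$, and $x_\nu=a$, $y_\nu=1$ if $\nu\ne0$. The reversed pair is separated by $h_{\mu\nu}$ and $h_{\mu'\nu}$. We may therefore change one index at a time. By \eqref{eqn:sep}, all orthogonal pairs are conjugate.

Now let $x<y<z$ be a triangle. Suppose that some vertex $w$ is adjacent to one of $x,y,z$ and orthogonal to the other two. If $w$ is adjacent to $x$, then $(t_x,t_{yz})\sim(t_w,t_{yz})\sim(t_w,t_z)$. Otherwise $t_w$ braids with $t_{yz}$, and $(t_x,t_{yz})\sim(t_x,t_w)$. So it is enough to find such a $w$.

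For $a\ge3$, choose $\nu$ with $x_\nu<y_\nu$. If $x_\nu>1$, we get $w$ by lowering the $\nu$th coordinate of $x$ by one. If $x_\nu=1$, we raise the $\nu$th coordinate of $y$ by one.

For $a=2$, take $w=x\cup\{\rho\}$ if there is a $\rho\notin z$, and $w=z\ssm\{\rho\}$ if there is a $\rho\in x$. This leaves the triangles $\emptyset<y<[m]$. Here (M1) allows us to replace $\emptyset$ by a nonempty proper subset of $y$, or $[m]$ by a proper subset strictly containing $y$. One of these is possible, and we are back in an earlier case.
\end{proof}

\subsection{Big subgraphs}
A \emph{block} is a full subgraph which is a path with four vertices. It defines a homomorphism to $G$ from the braid group $\Br_5$ on five strands. We recall that the commutator subgroup $\Br'_5$ is finitely generated and perfect \cite{gl}. A \emph{box} is a subset of $I$ that is a product of intervals.

\begin{definition}
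A subgraph of $I$ is \emph{big} if it is connected and contains a box with at least $v/343$ vertices. We put $\kappa:=\lceil v/(10^4m)\rceil$, so that $\kappa\ge2$.
\end{definition}

\begin{lemma}\label{lemma:blocks}
A big subgraph contains $\kappa$ pairwise orthogonal blocks.
\end{lemma}
\begin{proof}
It suffices to find $|B|/(27m)$ of them in any box $B$ with more than $9$ vertices. In a box of dimension less than $m$, distinct vertices with the same coordinate sum modulo $m$ are orthogonal. So for any projection of $B$ which forgets at least one coordinate, a fraction at least $1/m$ of the fibers can be chosen pairwise orthogonal.

If $B$ has a side with $s\ge4$ vertices, we project along that side. Each fiber contains $\lfloor(s+1)/5\rfloor\ge s/8$ pairwise orthogonal blocks.

Otherwise $B$ has three sides with $2$ or $3$ vertices, and we project along these. Each fiber has at most $27$ vertices and contains a block, because the nonempty proper subsets of a $3$-element set form a hexagon.
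\end{proof}

In particular, $G'$ is normally generated by an image of $\Br'_5$ and is therefore perfect.

\begin{example}\label{ex:far}
Let $a\ge8$ and let $e$ be a unit edge. Denote by $I_e$ the set of vertices whose distance to both endpoints of $e$, in the maximum norm, is at least $2$. It is orthogonal to $e$, and it is the complement of a box whose sides have at most $4$ vertices. So it is a union of slabs, and for every coordinate one of these has width at least $a/4$. Slabs for different coordinates meet. Hence $I_e$ is big.
\end{example}

\section{Permutation actions}\label{sect:perm}

In this section $G$ acts on a set $\Omega$ with $\ell$ elements. For $x,y\in I$ we put
\[
\Delta(x,y):=\{\omega\in\Omega: t_x\omega\ne t_y\omega\}.
\]
This set is invariant under every element that commutes with $t_x$ and $t_y$. It is contained in the union of the sets $\Delta(e)$, where $e$ runs over the edges of any path from $x$ to $y$. We abbreviate $\eps:=2\log_2(\ell)/\kappa$.

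\begin{lemma}\label{lemma:fewmove}
Let $J$ be big and let $\Omega'\subset\Omega$ be $G_J$-invariant. Then $|\Delta(e)\cap\Omega'|\le\eps|\Omega'|$ for every edge $e$ of $J$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:edges} the left hand side is independent of $e$. Choose $\kappa$ pairwise orthogonal edges in $J$. It suffices to show that a point $\omega$ lies in $\Delta(e)$ for at most $2\log_2\ell$ of them.

Suppose that it does so for $e_1,\dots,e_j$. Let $O$ be the orbit of $\omega$ under the product of the groups $G_{e_i}$, and let $P_i$ be the permutation group of $O$ induced by $G_{e_i}$. The $P_i$ commute with each other. They are nonabelian, since two elements that both braid and commute are equal.

Call $i$ \emph{effective} if the orbit of $\omega$ under $P_1\cdots P_i$ is larger than its orbit under $P_1\cdots P_{i-1}$. It is then at least twice as large, and so at most $\log_2\ell$ indices are effective. By induction on $i$, the product of the $P_i$ with $i$ effective is transitive on $O$. The remaining $P_i$ centralize this product. Hence they generate a group which acts freely on $O$ and so has order at most $\ell$. Modulo its center, that group is the direct product of the corresponding nontrivial groups $P_i/Z(P_i)$. So there are at most $\log_2\ell$ remaining indices.
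\end{proof}

\begin{lemma}\label{lemma:tripod}
There exist a vertex $x$, pairwise orthogonal big subgraphs $J_1,J_2,J_3$, vertices $u_i,z_i\in J_i$ and a big subgraph $J_0$ such that:
\begin{enumerate}
\item[(i)] $u_i$ is adjacent to $x$, and $z_i$ is orthogonal to $x$ and to $u_i$,
\item[(ii)] $u_i$ and $z_i$ are joined in $J_i$ by a path of length $2$,
\item[(iii)] $J_0$ is orthogonal to $\{x,u_1\}$ and contains paths of length at most $12$ from $z_1$ to $z_2$ and to $z_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\le7$ we take $x=\{4\}$, $u_i=\{i,4\}$ and $z_i=\{i,5\}$. We let $J_i$ be the box of vertices that have the same first three coordinates as $u_i$, and $J_0:=\{y: y_4=1,\ y_5=2\}$.

For $a\ge8$ we put $c:=\lfloor a/2\rfloor$. We list only the first two coordinates of our vertices, the others being $1$. Take $x=(c,c)$ and
\[
\begin{array}{lll}
u_1=(c+1,c), & z_1=(c+3,c), & J_1=\{y_1>c,\ y_2\le c\},\\
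u_2=(c,c+1), & z_2=(c,c+3), & J_2=\{y_1\le c,\ y_2>c\},\\
u_3=(c-1,c-1), & z_3=(c-3,c-3), & J_3=\{y_1<c,\ y_2<c\}.
\end{array}
\]
For $J_0$ we take $I_e$ with $e=\{x,u_1\}$. It contains the boundary of the square $[c-3,c+3]^2$, on which the $z_i$ lie. The orthogonality assertions follow from \eqref{eqn:sep}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $G/G'$ is cyclic, a connected noncyclic cover gives an action of $G$ with nonabelian image. We prove the bound for any such action, transitive or not. The number $f:=|\Delta(e)|$ is the same for all edges $e$, and it is positive.

We use the configuration of Lemma \ref{lemma:tripod}. The set $\Delta(u_i,z_i)$ has at most $2f$ elements and is $G_{J_j}$-invariant for $j\in\{1,2,3\}\ssm\{i\}$. So Lemma \ref{lemma:fewmove} gives
\begin{equation}\label{eqn:overlap}
|\Delta(u_i,z_i)\cap\Delta(u_j,z_j)|\le4\eps f\qquad(i\ne j).
\end{equation}
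Let $\Omega_0$ be the set on which $t_{z_1},t_{z_2},t_{z_3}$ agree. Applying the same lemma to $J_0$, we get
\begin{equation}\label{eqn:outside}
|\Delta(x,u_1)\ssm\Omega_0|\le24\eps f .
\end{equation}

The set $\Omega_0$ is invariant under $t_x$, the $t_{u_i}$ and the $t_{z_i}$. Let $\zeta$ be the common restriction of the $t_{z_i}$ to $\Omega_0$. Consider the permutations $\xi:=t_x\zeta^{-1}$ and $\sigma_i:=t_{u_i}\zeta^{-1}$ of $\Omega_0$. Since $\xi$ braids with each $\sigma_i$, their supports all have the same size $s$.

If $\omega$ is moved by $\xi$ and fixed by $\sigma_i$, then $\xi\omega$ is moved by $\sigma_i$. Indeed, otherwise the braid relation would give $\xi^2\omega=\xi\omega$. So the support of each $\sigma_i$ contains at least half of the support of $\xi$. It is also contained in $\Delta(u_i,z_i)$. Inclusion-exclusion and \eqref{eqn:overlap} now give $s\ge\frac32s-12\eps f$, that is, $s\le24\eps f$.

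It follows that $|\Delta(x,u_1)\cap\Omega_0|\le2s\le48\eps f$. Together with \eqref{eqn:outside} this yields $f\le72\eps f$. Hence $\log_2\ell\ge\kappa/144\ge v/(10^7m)$.
\end{proof}

\section{Reflection modules}\label{sect:refl}

\subsection{A characterization}
Let $\Sigma$ be the $I\times I$ matrix whose entry $\Sigma_{xy}$ is $(-1)^{|y-x|}$ if $x=y$ or $x<y$, and is zero otherwise. Here $|\cdot|$ denotes the coordinate sum. For $\tau\in k^\times$ we put
\[
g(\tau):=\tau\,\Sigma^{\mathsf T}-\Sigma,\qquad R_\tau:=k^I/\ker g(\tau).
\]
Let $w_y\in R_\tau$ be the image of the basis vector indexed by $y$. We say that a $G$-module \emph{is of type $R_\tau$} if it can be identified with $R_\tau$ in such a way that
\begin{equation}\label{eqn:refl}
t_xw_y=w_y+g(\tau)_{xy}\,w_x\qquad(x,y\in I).
\end{equation}
In any $G$-module we write $\alpha_x$ for the operator $t_x-1$ and $U_x$ for its image.

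\begin{proposition}\label{prop:char}
Let $V$ be an irreducible $G$-module of dimension at least $2$. If $\alpha_x\alpha_y=0$ for one orthogonal pair $x,y$, then $V$ is of type $R_\tau$ for some $\tau\in k^\times$. In particular, $\alpha_x$ has rank one and $\det t_x=\tau$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:pairs} we have $\alpha_x\alpha_y=0$ for every orthogonal pair, and $\alpha_xt_y\alpha_z=0$ for every triangle $x<y<z$. For an edge $\{x,u\}$, the braid relation says that
\[
K_{xu}:=\alpha_x+\alpha_x^2+\alpha_x\alpha_u\alpha_x
\]
equals $K_{ux}$. We first show that this operator vanishes.

Let $x$ be a vertex with pairwise orthogonal neighbors $u_1,\dots,u_r$, where $r\ge3$. Put $L_i:=\im K_{xu_i}\subset U_{u_i}$. Then $t_z$ fixes $L_i$ pointwise whenever $z$ is orthogonal to $u_i$. For $i\ne j$, (M2) gives
\[
L_j=t_{u_i}t_xt_{u_j}L_i=t_{u_i}t_xL_i,
\]
and hence $L_j=t_xL_i$. As $r\ge3$, the $L_i$ are all equal to a single $t_x$-invariant subspace $L$. It is fixed pointwise by $t_z$ if $z$ is orthogonal to some $u_i$.

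We now choose this configuration so that $L$ is $G$-invariant. For $a\ge3$ we take $x=(2,2)$ and for the $u_i$ the vertices $(3,2)$, $(2,3)$, $(1,1)$, with all further coordinates equal to $1$. Then every vertex other than $x$ is orthogonal to some $u_i$. For $a=2$ we take $x=\emptyset$ and $u_i=\{i\}$ for $i\in[m]$. Then only $z=[m]$ needs attention. For $y=\{1,2\}$, the element $t_{yz}$ commutes with $K_{xu_1}$ by \eqref{eqn:triangle}. So it preserves $L$, and therefore so does $t_z$.

Since $t_{u_1}$ acts trivially on $L$ but not on $V$, we have $L=0$. By Lemma \ref{lemma:edges}, $K_{xu}=0$ for all edges. This means that
\begin{equation}\label{eqn:inverse}
\alpha_x\alpha_u=-t_x\quad\text{on }U_x .
\end{equation}

So for $x<y$, the map $p_{xy}:=-\alpha_x|U_y$ is an isomorphism of $U_y$ onto $U_x$. Evaluating $\alpha_x\alpha_y\alpha_x$ on $U_y$ in two ways shows that $p_{xy}$ intertwines $t_y|U_y$ and $t_x|U_x$. For a triangle, the identity $\alpha_xt_y\alpha_z=0$ says that $p_{xz}=p_{xy}p_{yz}$. We thus have a local system with an automorphism on the triangulated cube.

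As the cube is simply connected, there exist $\tau\in k^\times$ and nonzero vectors $w_x\in U_x$ with $t_xw_x=\tau w_x$ and $p_{xy}w_y=(-1)^{|y-x|}w_x$. In view of \eqref{eqn:inverse}, these satisfy \eqref{eqn:refl}. They span a submodule, and hence all of $V$. Finally, a vector $\sum c_yw_y$ is zero if and only if it is fixed by $G$, and this happens if and only if $g(\tau)c=0$.
\end{proof}

\subsection{The mod $2$ monodromy as a reflection module}
We recall some standard facts (see \cite{beauville} and \cite[Ch.~3]{voisin}). The lattice $\Lambda$ has rank $a(v-(-1)^m)/d$. It is unimodular for $n$ odd. For $n$ even it is the orthogonal complement of a vector in a unimodular lattice. So the radical of $\Lambda/2\Lambda$ has dimension at most one, and
\[
v/2\le\rk\Lambda-1\le b\le\rk\Lambda\le v .
\]
The vanishing cycles generate $\Lambda$ and form, up to sign, a single $\Pi$-orbit. A meridian acts on $\Vcal$ as the symplectic transvection defined by its vanishing cycle.

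\begin{corollary}\label{cor:mod2}
For $k=\overline\FF_2$, the $G$-module $k\otimes\Vcal$ is irreducible and of type $R_1$. In particular, $\Gamma$ is nonabelian.
\end{corollary}
\begin{proof}
A nonzero submodule pairs nontrivially with some vanishing cycle. It then contains that vanishing cycle, and hence all of them. Two commuting transvections $t_x,t_y$ satisfy $\alpha_x\alpha_y=0$ and have determinant $1$. So Proposition \ref{prop:char} applies.
\end{proof}

\begin{lemma}\label{lemma:rank}
For every $k$ and every $\tau\in k^\times$ we have $\dim R_\tau\ge b-1$.
\end{lemma}
\begin{proof}
We have $\Sigma=\Sigma_1^{\otimes m}$, where $\Sigma_1$ is the $a\times a$ matrix with $1$ on the diagonal and $-1$ just above it. So $\ker g(\tau)$ is zero or an eigenspace of $C^{\otimes m}$, where $C:=-(\Sigma_1^{\mathsf T})^{-1}\Sigma_1$.

The tridiagonal matrix $X\Sigma_1^{\mathsf T}+\Sigma_1$ has determinant $1+X+\dots+X^a$, and one of its minors of size $a-1$ is $\pm1$. So $C$ defines the cyclic module $A:=k[X]/(1+X+\dots+X^a)$ over the group algebra $Q:=k[X]/(X^d-1)$ of $\ZZ/d$.

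There are exact sequences $0\to A\to Q\to k\to0$ and $0\to k\to Q\to A\to0$. Tensoring the second with $A$ gives $0\to A\to Q^a\to A\otimes A\to0$. As $Q$ is self-injective, Schanuel's lemma and the Krull--Schmidt theorem give $A\otimes A\cong k\oplus Q^{a-1}$.

Hence $A^{\otimes m}$ is $k\oplus Q^r$ with $r=(v-1)/d$ for $m$ even, and $A\oplus Q^r$ with $r=(v-a)/d$ for $m$ odd. This is a sum of $r+1$ cyclic modules, and so an eigenspace has dimension at most $r+1$. It remains to note that $v-r-1$ equals $\rk\Lambda$ for $m$ even and $\rk\Lambda-1$ for $m$ odd.
\end{proof}

\section{Projective representations of small dimension}\label{sect:small}

\subsection{Commuting perfect groups}
For a module $M$ over a group $P$, let $s(P,M)$ be the total dimension of its nontrivial composition factors. Let $[M,P]$ be the span of the vectors $(p-1)w$ with $p\in P$ and $w\in M$.

\begin{lemma}\label{lemma:perfect}
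Let $M$ be a vector space of dimension $D\ge1$.
\begin{enumerate}
\item[(i)] If pairwise commuting perfect groups $P_j$ act on $M$, then $\sum_js(P_j,M)\le D\log_2D$.
\item[(ii)] If a perfect group $P$ with $r$ generators acts on $M$, then $\dim[M,P]\le r\,s(P,M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A composition factor for $\prod_jP_j$ is a tensor product of irreducible $P_j$-modules. The nontrivial ones among these have dimension at least $2$, and so there are at most $\log_2D$ of them. This gives (i).

For (ii), put $W:=[M,P]$. Since $P$ is perfect, $W=[W,P]$. If $W\ne0$, choose a maximal proper submodule $W_1\subset W$. Then $W/W_1$ is a nontrivial irreducible module, of dimension $s_1$ say. The space $W/[W_1,P]$ is spanned by the images of the $r$ operators $p-1$ with $p$ a generator, and each of these has rank at most $s_1$ on it. So its dimension is at most $rs_1$. We conclude by induction on the dimension, applied to $W_1$.
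\end{proof}

\begin{corollary}\label{cor:nosmall}
If $J$ is big and $D\log_2D<\kappa$, then every $G'_J$-module of dimension $D$ is trivial.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma:perfect}, one of $\kappa$ pairwise orthogonal blocks $\beta\subset J$ is such that $G'_\beta$ acts trivially. This group is centralized by an element of $G_J$ of degree one, namely a generator from another block. So its normal closure in $G'_J$ equals its normal closure in $G_J$, which is $G'_J$.
\end{proof}

\subsection{Linearization}\label{subsect:lin}
Let $\varphi:G\to F$ be a surjection onto a finite group. Then $N:=\varphi(G')$ is perfect, and we denote its universal central extension by $\tilde N$. The goal of this section is to prove:

\begin{proposition}\label{prop:small}
Assume that $v$ exceeds a suitable absolute constant. Let $M$ be an irreducible $\tilde N$-module of dimension $D$, where $2\le D\le2v$. Then $M$ has the structure of a $G$-module of type $R_\tau$, for some $\tau$, such that $G'$ and $\tilde N$ have the same image in $\GL(M)$ and $\ker\varphi$ acts by scalars. In particular, $D\ge b-1$.
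\end{proposition}

We do not know in advance that $F$ preserves the isomorphism class of $M$, and so we begin with a possibly larger module. Fix a vertex $o$. Conjugation by $\varphi(t_o)$ defines an automorphism $\theta$ of $N$, which lifts uniquely to $\tilde N$. Put $H:=\tilde N\rtimes\langle\theta\rangle$. We have a surjection
\[
\psi:G=G'\rtimes\langle t_o\rangle\to N\rtimes\langle\theta\rangle ,
\]
and its target is the quotient of $H$ by a central subgroup $Z$ of $\tilde N$.

By Clifford theory there is an irreducible $H$-module $V$ whose restriction to $\tilde N$ is a direct sum $\bigoplus_iM_i$ of conjugates of $M$, one of which is $M$ itself. For $p\in\tilde N$ we put
\[
\|p\|:=\max_i\ \rk\big((p-1)|M_i\big).
\]
This function is subadditive, and it is invariant under inversion and under conjugation in $H$. An element of $Z$ acts on each $M_i$ as a scalar, and so it acts trivially on $V$ as soon as its norm is less than $D$.

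\begin{lemma}\label{lemma:lin}
For $v$ large, the $\psi(t_x)$ have lifts $p_x\theta\in H$, with $p_o=1$ and $\|p_x\|=O(\sqrt v\log^3v)$, whose actions on $V$ satisfy the defining relations of $G$.
\end{lemma}
\begin{proof}
Choose pairwise orthogonal blocks $\beta_1,\dots,\beta_\kappa$. Let $P_j$ be the commutator subgroup of the preimage of $\varphi(G'_{\beta_j})$ in $\tilde N$. The $P_j$ are perfect and commute with each other. Each is generated by lifts of the generators of $\Br'_5$.

Let $z$ be a vertex of a block other than $\beta_j$. A lift of $\psi(t_z)$ acts on $P_j$ trivially modulo $Z$, and hence trivially, because $P_j$ is perfect. This lift also permutes the isomorphism classes of the $M_i$ transitively. So the $M_i$ are all isomorphic as $P_j$-modules.

The normal closure of $P_j$ in $H$ maps onto $N$ and is therefore $\tilde N$. So $P_j$ acts nontrivially on $M$. Lemma \ref{lemma:perfect} now has two consequences. First, $\kappa\le D\log_2D$, so that $D$ is at least a constant times $v/\log^2v$. Second, for some $j$ every $p\in P_j$ satisfies
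\[
\|p\|=O(D\log_2(D)/\kappa)=O(\log^2v).
\]

By Lemma \ref{lemma:edges}, $\psi(t_xt_u^{-1})$ then has a lift of norm $O(\log^2v)$ for every edge $\{x,u\}$. The graph $I$ has diameter at most $am\le\sqrt v\log_2v$. So $\psi(t_xt_o^{-1})$ has a lift $p_x$ of the asserted norm.

A defining relator of $G$ has degree zero and length at most $8$. Evaluated on the $p_x\theta$, it gives an element of $Z$ that is a product of at most $8$ conjugates of the $p_x^{\pm1}$. For $v$ large its norm is less than $D$, and so it acts trivially.
\end{proof}

This makes $V$ a $G$-module. The degree zero words in the $p_x\theta$ form a subgroup of $\tilde N$ which maps onto $N$, and which is therefore all of $\tilde N$. So $G'$ and $\tilde N$ have the same image in $\GL(V)$, and $V$ is irreducible under $G$.

For an edge $e=\{x,u\}$ with $x<u$ we put $\delta_e:=t_x-t_u\in\operatorname{End}(V)$. We denote by $V_e$ the $G_e$-submodule generated by its image. It is nonzero, because $G'$ acts nontrivially.

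\begin{lemma}\label{lemma:far}
For $v$ large, if $J$ is big and orthogonal to $e$, then $G_J$ preserves $V_e$ and $G'_J$ acts trivially on it.
\end{lemma}
\begin{proof}
The image of $\delta_e$ is that of $p_xp_u^{-1}-1$. So it is a direct sum of subspaces of the $M_i$, each of dimension $O(\sqrt v\log^3v)$. These are $G'_J$-modules, and they are trivial by Corollary \ref{cor:nosmall}. It remains to note that $G_J$ commutes with $G_e$.
\end{proof}

\subsection{The action of distant generators}
By Lemma \ref{lemma:far}, the generators in a big subgraph orthogonal to $e$ all act on $V_e$ in the same way. We want to show that they act as a scalar. The following lemma contains the combinatorics needed for this. Some care is required for cubics, because the vertices $\emptyset$ and $[m]$ are then adjacent to all others.

\begin{lemma}\label{lemma:witness}
There exist a set $E$ of edges which connects all the vertices of $I$, nonempty sets $Y_e\subset G$ of elements of degree one ($e\in E$), and orthogonal boxes $J_1,J_2$ whose unit edges belong to $E$, such that:
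\begin{enumerate}
\item[(a)] the elements of $Y_e$ commute with $G_e$ and all induce the same operator $A_e$ on $V_e$,
\item[(b)] for all $e,f\in E$, either $Y_e\cap Y_f\ne\emptyset$ or $\delta_fV_e=0$,
\item[(c)] if $f$ is a unit edge of one of $J_1,J_2$ and $y$ is a vertex of the other, then $t_y$ acts on $V_f$ as $A_f$,
\item[(d)] every $Y_e$ meets $G_{J_1}$ or $G_{J_2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The case $a\ge8$.} Let $E$ consist of all unit edges, and put $Y_e:=\{t_y:y\in I_e\}$ with $I_e$ as in Example \ref{ex:far}. Then (a) follows from Lemma \ref{lemma:far}. Any two of the $I_e$ meet, because $2\cdot4^m<a^m$. For $J_1$ and $J_2$ we take the faces $y_1=1$ and $y_1=a$.

\smallskip
In the remaining cases $m\ge9$. For distinct $\nu,\mu\in[m]$, consider the big box
\[
B_{\nu\mu}:=\{y:y_\nu=a,\ y_\mu=1\}.
\]
It is orthogonal to every $x$ with $x_\nu-x_\mu\le a-3$. Call $(\nu,\mu)$ and $(\nu',\mu')$ \emph{compatible} if $\nu\ne\mu'$ and $\nu'\ne\mu$. Then $B_{\nu\mu}\cap B_{\nu'\mu'}$ contains an edge. We take $J_1:=B_{12}$ and $J_2:=B_{21}$.

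\smallskip
\emph{The case $3\le a\le7$.} Let $E$ again consist of all unit edges. Call $(\nu,\mu)$ \emph{admissible} for $e$ if $x_\nu\le x_\mu$ at both endpoints $x$ of $e$. Let $Y_e$ consist of the $t_y$ with $y$ in the union of the corresponding boxes $B_{\nu\mu}$.

Any two indices other than the direction of $e$ can be ordered so as to be admissible, and pairs with disjoint indices are compatible. So for any two given pairs there is an admissible pair compatible with both. This shows that our union is connected, whence (a). It also shows that any two of the $Y_e$ meet and that (d) holds. Property (c) is clear.

\smallskip
\emph{The case $a=2$.} Call a vertex \emph{proper} if it differs from $\emptyset$ and $[m]$. Let $E$ consist of the unit edges between proper vertices, together with the two edges that join $\{1,2\}$ to $\emptyset$ and to $[m]$. Call $(\nu,\mu)$ \emph{admissible} for $e$ if the proper endpoints of $e$ lie in $B_{\mu\nu}$, that is, contain $\mu$ but not $\nu$. Such a pair always exists. Put
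\[
Y_{\nu\mu}:=\{t_{yz}: y<z\text{ in }B_{\nu\mu}\},
\]
and let $Y_e$ be the union of the $Y_{\nu\mu}$ over the admissible pairs. Compatible pairs give sets $Y_{\nu\mu}$ that meet.

By \eqref{eqn:triangle}, $Y_{\nu\mu}$ commutes with $G_J$ for $J:=B_{\mu\nu}\cup\{\emptyset,[m]\}$. If $e$ is an edge of $B_{\mu\nu}$, then by Lemma \ref{lemma:far} all degree one elements of $G_{B_{\nu\mu}}$ agree on $V_e$. By Lemma \ref{lemma:edges}, the elements of $Y_{\nu\mu}$ then agree on $V_e$ for every edge $e$ of $J$. Any two pairs that are admissible for the same edge are compatible. This proves (a) and (c). Every pair is compatible with $(1,2)$ or with $(2,1)$, which gives (d).

As for (b), we can choose compatible admissible pairs for $e$ and $f$ unless some index is the only choice of $\mu$ for one edge and the only choice of $\nu$ for the other. Up to exchanging $e$ and $f$, this means that
\[
e=\big\{\{\mu\},\{\mu,\rho\}\big\},\qquad f=\big\{[m]\ssm\{\mu,\rho'\},\ [m]\ssm\{\mu\}\big\}
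\]
for some $\mu,\rho,\rho'$. For $\nu\notin\{\mu,\rho,\rho'\}$ we then have $e\subset B_{\mu\nu}$ and $f\subset B_{\nu\mu}$. So $\delta_fV_e=0$ and $\delta_eV_f=0$ by Lemma \ref{lemma:far}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $\lambda$ be an eigenvalue of one of the $A_e$. For every $e\in E$ put $W_e:=\ker(A_e-\lambda)\subset V_e$. This subspace is $G_e$-invariant by (a). We also have $\delta_fW_e\subset W_f$ for all $e,f\in E$. Indeed, by (b) either $\delta_fW_e=0$, or some element which commutes with $\delta_f$ induces both $A_e$ and $A_f$.

Every operator $t_x$ differs from a generator of $G_e$ by a sum of operators $\pm\delta_f$ with $f\in E$. So $\sum_eW_e$ is a nonzero submodule and must be all of $V$. It follows that $\im\delta_f\subset W_f$, and hence that $W_f=V_f$, for all $f\in E$. We now divide the action of each generator by $\lambda$. This does not change the action of $G'$, and it makes every $A_e$ the identity.

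Let $x\in J_1$ and $y\in J_2$. By (c), $\alpha_y\delta_f=0$ for every unit edge $f$ of $J_1$. As $\alpha_y$ commutes with $G_{J_1}$, we get $\alpha_yt_x=\alpha_y\gamma$ for every $\gamma\in G_{J_1}$ of degree one. If $Y_e$ contains such a $\gamma$, then
\[
\alpha_y\alpha_xV_e=\alpha_y(\gamma-1)V_e=0.
\]
By symmetry the same holds if $Y_e$ meets $G_{J_2}$. Since the $V_e$ span $V$, (d) gives $\alpha_x\alpha_y=0$. So $V$ is of type $R_\tau$ by Proposition \ref{prop:char}.

As $t_o-1$ has rank one and $D\ge2$, the irreducible $G'$-modules $M$ and $t_oM$ have nonzero intersection. They therefore coincide, and so $V=M$. An element of $\ker\varphi$ acts by conjugation trivially on $N$, hence on $\tilde N$. By Schur's lemma it acts on $M$ as a scalar. The last assertion of the proposition is Lemma \ref{lemma:rank}.
\end{proof}

\section{The smallest nonabelian quotient}\label{sect:main}

We shall use the classification of the finite simple groups in the following form (see \cite[Ch.~5]{kl}). There is an absolute constant $D_0$ such that every nonabelian finite simple group $S$ is of one of three kinds.
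\begin{enumerate}
\item[(1)] $S$ has a nontrivial irreducible projective representation of dimension at most $D_0$ over some $k$. This covers the sporadic groups, the alternating groups of bounded degree and the groups of Lie type of bounded rank.
\item[(2)] $S$ is an alternating group of degree $r\ge7$.
\item[(3)] $S$ is a classical group over $\FF_q$ whose natural projective representation is absolutely irreducible, of dimension $D$ say.
\end{enumerate}
In case (3) the order formulae show that, as $D\to\infty$ and uniformly in $q$,
\begin{equation}\label{eqn:orders}
\log_2|S|\ \ge\ \begin{cases}
(1-o(1))\,D^2\log_2q & \text{if $S$ is linear or unitary,}\\
(\tfrac12-o(1))\,D^2\log_2q & \text{if $S$ is symplectic or orthogonal.}
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem A]
Let $F$ be a nonabelian finite quotient of $\Pi$ of least order, and let $\varphi:G\to F$ be the resulting surjection. By Corollary \ref{cor:mod2},
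\begin{equation}\label{eqn:upper}
|F|\le|\Gamma|\le|\Sp_b(\FF_2)|\le2^{b(b+1)/2}.
\end{equation}
It suffices to prove that $\ker\varphi$ acts trivially on $\Vcal$. For then $\Pi\to\Gamma$ factors through $F$, and $F\to\Gamma$ is an isomorphism by \eqref{eqn:upper}.

Every proper quotient of $F$ is abelian. So $N=\varphi(G')$ is the unique minimal normal subgroup of $F$. As it is perfect, $N\cong S^j$ for a nonabelian simple group $S$. Its centralizer in $F$ is normal and does not contain $N$, and is therefore trivial. So $F$ embeds in $\Aut(S)\wr\mathfrak S_j$. A nontrivial irreducible projective representation of the first factor $S$ defines an irreducible $\tilde N$-module of dimension at least $2$.

We go through the three cases, with $v$ (and hence $b$) large. Case (1) is ruled out by Proposition \ref{prop:small}, which would give $D_0\ge b-1$.

In case (2), $F$ acts faithfully on a set with $jr$ elements. The proof of Theorem B gives $jr\ge2^{v/(10^7m)}$. On the other hand, $|F|\ge(r!/2)^j\ge2^{jr}$, so that $jr\le v^2$ by \eqref{eqn:upper}. For $v$ large these inequalities are incompatible.

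So we are in case (3). Let $M$ be the natural module, with scalars extended to $k=\overline\FF_q$. By \eqref{eqn:orders} and \eqref{eqn:upper} we have $D\le2v$. Proposition \ref{prop:small} then makes $M$ a $G$-module of type $R_\tau$ and gives $D\ge b-1$. A second comparison of \eqref{eqn:orders} with \eqref{eqn:upper} shows that $S$ is symplectic or orthogonal and that $q=2$.

The image of $G'$ in $\GL(M)$ is now the absolutely irreducible subgroup $S\subset\GL_D(\FF_2)$. The generator $t_o$ normalizes this subgroup, and hence also its $\FF_2$-span, which is the full matrix algebra over $\FF_2$. By the Skolem--Noether theorem, $\lambda t_o\in\GL_D(\FF_2)$ for some $\lambda\in k^\times$. This matrix has $\lambda$ as an eigenvalue of multiplicity at least $D-1$, and so $\lambda\in\FF_2$. Hence $\lambda=1$ and $\tau=\det t_o=1$.

So $M$ is of type $R_1$ over $\overline\FF_2$, and by Corollary \ref{cor:mod2} it is isomorphic to $k\otimes\Vcal$. By Proposition \ref{prop:small}, $\ker\varphi$ acts on it by scalars. The only invertible scalar which preserves $\Vcal$ is $1$, and this completes the proof.
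\end{proof}

\end{document}
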